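# The centre of the modular affine vertex algebra at every level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the whole centre of the universal affine vertex algebra $V^k(\mathfrak g)$ of a simple, simply connected group, at every level and in every very good characteristic $p$. At the critical level this proves the theorem of Arakawa, Topley and Villarreal in the full range they expected. At levels outside $\mathbb F_p$ it proves the analogue of Veldkamp's theorem expected by Dhillon and Losev. At each remaining level that analogue fails, and we find the missing central elements. The associated graded algebra of the centre is explicit, and is the same at all noncritical levels.

## 1. Introduction

Let $\Bbbk$ be an algebraically closed field of characteristic $p>0$. Let $G$ be a simple, simply connected group over $\Bbbk$, with Lie algebra $\mathfrak g$, rank $r$, Coxeter number $h$ and dual Coxeter number $h^\vee$. Throughout, $p$ is **very good**:

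- $p\nmid n+1$ in type $A_n$;
- $p>2$ in types $B,C,D$;
- $p>3$ in types $G_2,F_4,E_6,E_7$;
- $p>5$ in type $E_8$.

Let $V=V^k(\mathfrak g)$ be the universal affine vertex algebra of level $k\in\Bbbk$, and put $\kappa=k+h^\vee$. The centre $Z=V^{\mathfrak g[[t]]}$ contains the $p$-centre $Z_p$ of Arakawa and Wang [AW] and the Harish-Chandra centre $Z_{HC}=V^{G[[t]]}$. By analogy with [Ve], we say that *Veldkamp's theorem holds* if multiplication
$$Z_p\otimes_{Z_p\cap Z_{HC}}Z_{HC}\longrightarrow Z$$
is an isomorphism.

### 1.1. Previously known results

Over $\mathbb C$ the centre was determined by Feigin and Frenkel [FF].

Arakawa, Topley and Villarreal [ATV] treated the critical level $\kappa=0$. They proved that $Z_{HC}$ is a free commutative differential algebra on $r$ generators, that $Z$ is free over $Z_p$, and that Veldkamp's theorem holds. They assume $p>h$ in classical types and $p\gg0$ in exceptional types. They note that their method also covers very good primes in types $A$ and $G_2$, and they expect the result for all very good primes. At noncritical levels they give one central element outside $Z_p$, for $\mathfrak{sl}_2$ with $p=3$.

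Dhillon and Losev [DL] determined $Z_{HC}$ for $\kappa\ne0$ and $p>h$, identifying it with functions on a space of opers on the Frobenius-twisted disc. They remark that their techniques remove the restriction $p\gg0$ in [ATV], under their standing hypothesis $p>h$. For the whole centre, they state the expectation that Veldkamp's theorem holds at non-integral levels [DL, §1.1].

### 1.2. The result

The associated graded algebra of $V$ for the PBW filtration is the algebra $S$ of polynomial functions on $\mathfrak g[[t]]$. Let $P_1,\dots,P_r$ be free homogeneous generators of $\Bbbk[\mathfrak g]^G$, of degrees $d_1,\dots,d_r$.

Let $\lambda_1,\dots,\lambda_r$ be the coordinates on a Cartan subalgebra $\mathfrak h$ given by the fundamental weights. Define $R_i\in\Bbbk[\mathfrak g]^G$ by
$$R_i|_{\mathfrak h}=\sum_{a=1}^r\lambda_a\Big(\frac{\partial P_i}{\partial\lambda_a}\Big)^p .$$
The right side is Weyl group invariant, because the Weyl group acts on the $\lambda_a$ by matrices over $\mathbb F_p$. For $1\le i\le r$ and $n\ge0$, define elements of $S$ by taking coefficients:
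$$P_{i,n}(x)=[t^n]\,P_i(x(t)),\qquad Q_{i,n}(x)=[t^{pn+p-1}]\,R_i(x(t)).$$
Thus $Q_{i,n}$ has degree $p(d_i-1)+1$ and conformal weight $p(d_i+n)$.

Put $A=\Bbbk[P_{i,n}]$, and write $S^p$ and $A^p$ for the subalgebras of $p$-th powers. A monomial is *restricted* if all its exponents are less than $p$. A *translate* of $v\in V$ is an element $T^{(j)}v$, where the $T^{(j)}$ are the divided translation operators.

**Theorem 1.1.** *Let $p$ be very good and let $k\in\Bbbk$.*

**(a)** *If $\kappa=0$, then $\operatorname{gr}Z_{HC}=A$ and $\operatorname{gr}Z=S^p[P_{i,n}]$.*

**(b)** *If $\kappa\neq0$, then $\operatorname{gr}Z_{HC}=A^p$ and $\operatorname{gr}Z=S^p[Q_{i,n}]$.*

**(c)** *$Z$ is a free $Z_p$-module. A basis consists of the restricted monomials in any central elements with symbols $P_{i,n}$ (if $\kappa=0$) or $Q_{i,n}$ (if $\kappa\ne0$). These can be chosen among the translates of $r$ elements. The algebra $Z_{HC}$ is polynomial, and its free generators can also be chosen among the translates of $r$ elements.*

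**(d)** *Veldkamp's theorem holds if and only if $\kappa\notin\mathbb F_p^\times$. If $\kappa\in\mathbb F_p^\times$, then $Z_{HC}\subset Z_p$, and $Z$ has infinite rank over $Z_pZ_{HC}$.*

In particular, at every noncritical level the character of the centre is
$$\prod_{n\ge1}\frac1{(1-q^{pn})^{\dim\mathfrak g}}\;\prod_{i=1}^r\prod_{n\ge d_i}\frac{1-q^{p^2n}}{1-q^{pn}} .$$

The new content is as follows.

1. We determine the whole centre at every noncritical level. This is new even for $\mathfrak{sl}_2$ and for $p\gg0$. It proves the expectation of [DL], and it also settles the levels $\kappa\in\mathbb F_p^\times$, where Veldkamp's theorem fails.
2. We prove the critical-level theorem for all very good primes, as expected in [ATV]. For $E_8$, for example, the bound is $p\ge7$, whereas $h=30$.
3. We extend the description of $Z_{HC}$ as a filtered polynomial algebra from $p>h$ to all very good primes.

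We do not address the identification with opers, or the completed enveloping algebra, both treated in [DL]. Some hypothesis on $p$ is needed: for $\mathfrak{sl}_n$ with $p\mid n$, the identity matrix gives a central vector of weight one at every level.

**Example.** For $\mathfrak{sl}_2$, normalise $P|_{\mathfrak h}=\lambda^2$. Then $R=2P^{(p+1)/2}$. For $p=3$, dropping the index $i$, we get $Q_0=P_0P_2-P_1^2$. Up to a scalar, this is the symbol of the central element found in [ATV].

### 1.3. Method

We lift invariants from $S$ to $V$ one filtration step at a time. Each obstruction is a cocycle, which we control by restricting it to a maximal torus. The restriction is computed with the Wakimoto homomorphism of Feigin and Frenkel, used in characteristic $p$ in [AW, DL].

The guiding idea is that such cocycles are one-forms and that the level acts as the de Rham differential. In characteristic zero this is due to Frenkel and Teleman [FT]. Our proof does not use the main theorems of [FF], [FT], [ATV] or [DL].

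## 2. Preliminaries

### 2.1. Lie theory

Fix a maximal torus $H$ with Lie algebra $\mathfrak h$, a Borel subgroup $B=HN$, and the opposite Borel subgroup $B_-$, with $\mathfrak b_-=\mathfrak h\oplus\mathfrak n_-$. Let $\Phi\supset\Phi^+$ be the roots and positive roots, and $W$ the Weyl group. Fix a Chevalley basis $e_\alpha,h_i$, with Chevalley generators $e_i,f_i$.

We write $gx$ for $\operatorname{Ad}(g)x$, and use the same letter for a root and its differential. The normalised invariant form $(\ ,\ )$ is defined over $\mathbb Z$ and is nondegenerate on $\mathfrak g$. The subscripts "reg" and "rs" mean regular and regular semisimple. We use the following standard facts, valid for very good $p$.

**(L1)** Restriction gives $\Bbbk[\mathfrak g]^G\cong\Bbbk[\mathfrak h]^W$. This algebra is polynomial with the same degrees as in characteristic zero, so $\sum(d_i-1)=|\Phi^+|$. See [De] and [Ri, Proposition 2.3.2]. Write $P=(P_1,\dots,P_r):\mathfrak g\to\mathfrak c=\mathbb A^r$.

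**(L2)** The complement of $\mathfrak g_{\rm reg}$ has codimension at least two [BG, Proposition 3.2]. There is a Kostant section $\Sigma\subset\mathfrak g_{\rm reg}$: the map $P:\Sigma\to\mathfrak c$ is an isomorphism, and $G\times\Sigma\to\mathfrak g_{\rm reg}$ is smooth and surjective [Ri, Lemma 2.3.1, Remark 3.1.4, Theorem 3.2.2]. Hence $P$ is smooth on $\mathfrak g_{\rm reg}$. By base change to $\Sigma$, the scheme
$$I=\{(g,s)\in G\times\Sigma: gs=s\}$$
is smooth over $\Sigma$.

**(L3)** The group $W$ acts freely on $\mathfrak h_{\rm rs}=\mathfrak h\setminus\bigcup_\alpha\ker\alpha$, and each point of $\mathfrak h_{\rm rs}$ has scheme-theoretic stabiliser $H$ in $G$ [Ri, Lemma 2.3.3]. Thus $\mathfrak h_{\rm rs}\to\mathfrak c_{\rm rs}:=P(\mathfrak h_{\rm rs})$ is an étale $W$-torsor. The map $G\times\mathfrak h_{\rm rs}\to\mathfrak g_{\rm rs}=P^{-1}(\mathfrak c_{\rm rs})$ is smooth and surjective.

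The simple roots are linearly independent on $\mathfrak h$, and $p$ exceeds every coefficient of the highest root. Conjugating $\alpha$ to a simple root shows that $\alpha,\beta$ are linearly independent on $\mathfrak h$ whenever $\beta\neq\pm\alpha$. So we can choose $z_\alpha,\varpi_\alpha\in\mathfrak h$ with
$$\alpha(z_\alpha)=0,\qquad \beta(z_\alpha)\ne0\ \ (\beta\ne\pm\alpha),\qquad\alpha(\varpi_\alpha)=1 .$$

The Jacobian $\Delta=\det(\partial P_i/\partial\lambda_a)$ is nonzero by (L3) and has degree $|\Phi^+|$. At $x\in\ker\alpha$, the differential $dP_x|_{\mathfrak h}$ is invariant under the reflection in $\alpha$, so it kills the coroot. Therefore
$$\Delta\in\Bbbk^\times\prod_{\alpha\in\Phi^+}\alpha. \tag{2.1}$$

### 2.2. Arcs

Put $\mathcal O=\Bbbk[[t]]$. For a smooth variety $Y$, let $JY$ be its arc space, with points $Y(\mathcal O)$. Let $J_mY$ be the jet space with points $Y(\mathcal O/t^m)$. **We always take $m$ divisible by $p$**, so that the derivative $y\mapsto y'=dy/dt$ is defined modulo $t^m$.

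Each regular function on $JY$ comes from some $J_mY$. The functor $J_m$ preserves fibre products, smooth maps and smooth surjections. For étale $Y\to Y_1$ one has $J_mY=Y\times_{Y_1}J_mY_1$.

In particular, $J_m\mathfrak h_{\rm rs}\to J_m\mathfrak c_{\rm rs}$ is an étale $W$-torsor. The complement of $J_m\mathfrak c_{\rm rs}$ in $J_m\mathfrak c$ is the union of the irreducible divisors
$$D_\alpha=\{c: c(0)\in P(\ker\alpha)\}.$$

For $g\in JG$ put $\ell(g)=g^{-1}g'\in J\mathfrak g$. Then
$$\ell(g_1g_2)=g_2^{-1}\ell(g_1)+\ell(g_2). \tag{2.2}$$

Define the Cartier operator on $\mathcal O$ by $\mathsf C(\sum a_jt^j)=\sum a_{pn+p-1}^{1/p}t^n$. It is additive, it satisfies $\mathsf C(f^pf_1)=f\,\mathsf C(f_1)$, and its kernel is the space of derivatives. Extend it to $J\mathfrak h$ using the coordinates $\lambda_a$. The definition of $R_i$ gives
$$(dQ_{i,n})_x(y)=\big((dP_{i,n})_x(\mathsf Cy)\big)^p\qquad(x,y\in J\mathfrak h). \tag{2.3}$$

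Modulo any power of $t$, a unit of $\mathcal O$ is a constant times a product of factors $1-ct$. Such a factor has logarithmic derivative $-\sum_n c^{n+1}t^n$. It follows that
$$\mathsf C\ell(g)=\ell(g)\ \text{ for } g\in JH,\quad\text{and these }\ell(g)\text{ span }J_m\mathfrak h. \tag{2.4}$$
The spanning statement holds for any torus.

**Lemma 2.1.** *The group $JG$ is generated by $G$ and $JH$. In a rational $JG$-module, every $JB$-fixed vector is $JG$-fixed.*

*Proof.* Each root $\alpha:H\to\mathbb G_m$ is smooth and surjective, so $JH\to\mathcal O^\times$ is onto. Conjugating the root element $u_\alpha(1)$ by $JH$ gives $u_\alpha(f)$ for every unit $f$. Products of these give $u_\alpha(f)$ for every $f\in\mathcal O$. Any $g$ with $g(0)=1$ is an arc in the big cell, which proves the first claim. The second follows because a $B$-fixed vector in a rational $G$-module is $G$-fixed. ∎

### 2.3. The vacuum module

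Let $\widehat{\mathfrak g}=\mathfrak g((t))\oplus\Bbbk K$, with cocycle $\operatorname{Res}(y_1',y_2)$. The module $V$ is induced from the line $\Bbbk\mathbf 1$, on which $J\mathfrak g=\mathfrak g[[t]]$ acts by zero and $K$ acts by $k$.

The group $JG$ acts on $\widehat{\mathfrak g}$, fixing $K$, by
$$y\longmapsto gy+\operatorname{Res}(\ell(g),y)K. \tag{2.5}$$
This formula is functorial in the base ring. It therefore defines a rational action on $V$, whose differential is the action of $J\mathfrak g$. The centre $Z=V^{J\mathfrak g}\cong\operatorname{End}_{\widehat{\mathfrak g}}V$ is $JG$-stable, and $JG$ acts on it by algebra automorphisms.

Write $F_e$ for filtrations, with $F_{-1}=0$, and $\sigma_e:F_e\to F_e/F_{e-1}$ for symbol maps. View $y\in\mathfrak g((t))$ as the function $x\mapsto\operatorname{Res}(y,x)$ on $J\mathfrak g$. This identifies $\operatorname{gr}V$ with $S=\Bbbk[J\mathfrak g]$, with action $(gf)(x)=f(g^{-1}x)$.

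Let $b_{i,-n}$, for $n\ge1$, be the restriction of the function $h_it^{-n}$ to $J\mathfrak h$. These functions are coordinates on $J\mathfrak h$, and (2.4) gives
$$b_{i,-pn}(\ell(g))=b_{i,-n}(\ell(g))^p\qquad(g\in JH). \tag{2.6}$$

For $y\in\mathfrak g$, the element $(yt^n)^p-y^{[p]}t^{pn}$ is central in $U(\widehat{\mathfrak g})$ [AW, §2]. These elements, for $n<0$, define a Frobenius-semilinear ring homomorphism $\xi$ from $S$ to the centre of $U(\widehat{\mathfrak g})$. By definition, $Z_p=\xi(S)\mathbf 1$. If $f$ is homogeneous of degree $d$, then $\sigma_{pd}(\xi(f)\mathbf 1)=f^p$. Hence $\operatorname{gr}Z_p=S^p$.

**Lemma 2.2.** *Let $\nu^p=k^p-k=\kappa^p-\kappa$, and put $(g*f)(x)=f(g^{-1}x+\nu\ell(g))$. Then $g(\xi(f)\mathbf 1)=\xi(g*f)\mathbf 1$ for all $g\in JG$ and $f\in S$.*

*Proof.* By (2.2), $*$ is an action by algebra automorphisms. So it suffices to treat linear $f$, with $g\in G$ or $g\in JH$. The case $g\in G$ is clear. Let $g\in JH$.

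For $f=e_\alpha t^{-n}$ we have $\xi(f)=f^p$. The claim follows because the elements $e_\alpha t^j$ commute with each other.

For $f=h_it^{-n}$, put $c=b_{i,-n}(\ell(g))$. By (2.5) and (2.6),
$$g(\xi(f)\mathbf 1)=\big((h_it^{-n}+kc)^p-h_it^{-pn}-kc^p\big)\mathbf 1=\xi(f+\nu c)\mathbf 1 .\qquad∎$$

## 3. Commutative invariants

The following lemma is a variant of a criterion of Skryabin [Sk, Theorem 5.4].

**Lemma 3.1.** *Let $f_1,\dots,f_s$ be polynomials on an affine space $Y$ whose differentials are independent outside a closed set of codimension at least two. Then the restricted monomials $f^a$ are independent over $\Bbbk[Y]^p$. If $\phi\in\Bbbk[Y]$ and $d\phi$ lies generically in the span of the $df_j$, then $\phi\in\bigoplus_a\Bbbk[Y]^pf^a$.*

*Proof.* Elements of $\Bbbk(Y)$ are $p$-independent if and only if their differentials are linearly independent [Ma, Theorem 26.5]. This proves the first claim and gives $\phi=\sum c_a^pf^a$ with $c_a\in\Bbbk(Y)$.

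Let $y$ be a point where the $df_j$ are independent. Choose derivations $\partial_i$ of the local ring at $y$ with $\partial_if_j=\delta_{ij}$. Suppose some $c_a^p$ is not regular at $y$, and take such an $a$ with $|a|$ maximal. Subtract from $\phi$ all terms whose coefficients are regular at $y$, and apply $\partial^a$. The result is $a!\,c_a^p$, and it is regular at $y$, a contradiction. Hence no $c_a$ has a polar divisor, and all $c_a$ are polynomials. ∎

Parts (a) and (b) below are essentially [ATV, Theorem 1.1]. We include their short proofs.

**Proposition 3.2.**

**(a)** *$S^{JG}=A\cong\Bbbk[J\mathfrak c]$. Restriction $A\to\Bbbk[J\mathfrak h]$ is injective. If $a\in A$ and $d(a|_{J\mathfrak h})=0$, then $a\in A^p$.*

**(b)** *$S^{J\mathfrak g}=S^p[P_{i,n}]$, and this algebra is free over $S^p$ on the restricted monomials in the $P_{i,n}$.*

**(c)** *$S^p[Q_{i,n}]$ is free over $S^p$ on the restricted monomials in the $Q_{i,n}$. It contains every $JG$-stable subspace $E\subset S^{J\mathfrak g}$ such that*
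$$df_x(y')=0\qquad(f\in E,\ x,y\in J\mathfrak h). \tag{3.1}$$

*Proof.* (a) An invariant agrees on $J\Sigma\cong J\mathfrak c$ with a unique element of $A$. By (L2) the two agree on the dense set $J\mathfrak g_{\rm reg}$. The other claims hold because $J_m\mathfrak h\to J_m\mathfrak c$ is generically étale.

(b) By (L2), the $dP_{i,n}$ with $n<m$ are independent on $J_m\mathfrak g_{\rm reg}$, whose complement has codimension at least two. At $x\in J_m\mathfrak h_{\rm rs}$, their common kernel is
$$[J_m\mathfrak g,x]=J_m\mathfrak n\oplus J_m\mathfrak n_-.$$
So if $f\in\Bbbk[J_m\mathfrak g]$ is $J\mathfrak g$-invariant, then $df_x$ lies in their span. By conjugation the same holds on $J_m\mathfrak g_{\rm rs}$. Now apply Lemma 3.1. The reverse inclusion is clear.

(c) We first check the hypothesis of Lemma 3.1 for the $Q_{i,n}$ with $n<m/p$. Regard the $R_i$ as polynomials on $\mathfrak c$, and put $\Gamma=(\partial R_i/\partial P_j)$. On $\mathfrak h$ we have $\partial R_i/\partial\lambda_a=(\partial P_i/\partial\lambda_a)^p$. The chain rule then gives $\det\Gamma=\Delta^{p-1}$.

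For $c\in J\mathfrak c$ and a tangent vector $u\in\mathcal O^r$,
$$(dQ_{i,n})_c(u)=\operatorname{Res}\,t^{-p(n+1)}(\Gamma(c)u)_i .$$
Suppose that $\sum a_{i,n}(dQ_{i,n})_c=0$. Then the row vector $\phi=(\sum_na_{i,n}t^{-p(n+1)})_i$ satisfies $\phi\,\Gamma(c)\in\mathcal O^r$. Multiplying by the adjugate matrix gives $\det\Gamma(c)\,\phi\in\mathcal O^r$. A nonzero $\phi$ has a pole of order at least $p$. So the differentials are independent whenever
$$\operatorname{ord}_t\det\Gamma(c)\le p-1.$$

This inequality holds on $J\mathfrak c_{\rm rs}$. By (2.1), it also holds at $c=P(z_\alpha+t\varpi_\alpha)$, whose truncation lies in $D_\alpha$. So the locus of dependence in $J_m\mathfrak c$ has codimension at least two. By (L2), the same is true in $J_m\mathfrak g$. Lemma 3.1 gives freeness.

At $x\in J_m\mathfrak h_{\rm rs}$, formula (2.3) shows that the common kernel of these $dQ_{i,n}$ is
$$J_m\mathfrak n\oplus J_m\mathfrak n_-\oplus\{y':y\in J_m\mathfrak h\}.$$
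For $f\in E\cap\Bbbk[J_m\mathfrak g]$, the form $df_x$ kills this space, so it lies in the span of the $(dQ_{i,n})_x$. Since $E$ is $JG$-stable and the $Q_{i,n}$ are invariant, the same holds on $J_m\mathfrak g_{\rm rs}$. Apply Lemma 3.1 again. ∎

## 4. Free fields

Let $\pi=\Bbbk[J\mathfrak h]$, filtered by degree. Let $JB$ act on $\pi$ through $JH$ by
$$(g\psi)(x)=\psi(x+\kappa\ell(g)).$$
If $\kappa=0$, this action is trivial. For any $\kappa$, formula (2.6) shows that the elements $b_{i,-n}^p-\kappa^{p-1}b_{i,-pn}$ are invariant (compare the torus case of [DL]). Hence
$$\operatorname{gr}(\pi^{JH})\supset\Bbbk[J\mathfrak h]^p. \tag{4.1}$$

Let $X=B\times^H\mathfrak b_-\cong N\times\mathfrak b_-$. Define $\mu:X\to\mathfrak g$ and $\operatorname{pr}:X\to\mathfrak h$ by
$$\mu[g,x]=gx,\qquad\operatorname{pr}[g,x]=x\bmod\mathfrak n_- .$$
We use the same letters for the induced maps on arcs.

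**Proposition 4.1.** *There are a $\widehat{\mathfrak g}$-module $M$ with an exhaustive filtration, and filtered linear maps $w:V\to M$ and $\iota:\pi\to M$, with the following properties.*

1. *The action of $J\mathfrak b$ on $M$ is the differential of a rational, filtration-preserving action of $JB$. As a $JB$-module, $\operatorname{gr}M=\Bbbk[JX]$.*
2. *Each $y\in\mathfrak g((t))$ maps $F_eM$ to $F_{e+1}M$, and induces multiplication by $\mu^*y$ on $\operatorname{gr}M$.*
3. *The map $w$ commutes with $\widehat{\mathfrak g}$ and $JB$, and $\operatorname{gr}w=\mu^*$.*
4. *The map $\iota$ commutes with $JB$, and $\operatorname{gr}\iota=\operatorname{pr}^*$.*

*Proof.* Take a transcendental number $\mathbf k\in\mathbb C$ and put $\Lambda=\mathbb Z_{(p)}[\mathbf k]$. We construct everything over $\Lambda$, using Chevalley group schemes, and then specialise $\mathbf k\mapsto k$.

*Step 1: the complex homomorphism.* Identify $N=B/H$ with the open cell of $G/B_-$. Writing $N$ as a product of root subgroups gives integral, $H$-homogeneous coordinates $a^*_{\alpha,0}$, for $\alpha\in\Phi^+$. Choose their signs so that $e_i\cdot a^*_{\alpha_i,0}=1$. Let
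$$M_\Lambda=\Lambda[a^*_{\alpha,-n},\,a_{\alpha,-n-1},\,b_{i,-n-1}:n\ge0]$$
be the free field vertex algebra whose nonzero commutators are
$$[a_{\alpha,n},a^*_{\alpha,-n}]=1,\qquad[b_{i,n},b_{j,-n}]=n(\mathbf k+h^\vee)(h_i,h_j).$$
For $y\in\mathfrak g_\Lambda$, let $\rho(y)\in M_\Lambda$ be the vector field of $y$ on $N$, with $\partial/\partial a^*_{\alpha,0}$ replaced by $a_{\alpha,-1}$.

By [Fr, Theorem 6.2.1] there is a vertex algebra homomorphism $w:V^{\mathbf k}(\mathfrak g_{\mathbb C})\to M_{\mathbb C}$ such that, writing $w(y)$ for $w(yt^{-1}\mathbf 1)$,
$$w(e_i)=\rho(e_i),\quad w(h_i)=\rho(h_i)+b_{i,-1},\quad w(f_i)=\rho(f_i)+b_{i,-1}a^*_{\alpha_i,0}+c_i\,a^*_{\alpha_i,-1}$$
for some $c_i\in\mathbb C$.

*Step 2: integrality.* The operator $e_it$ preserves $M_\Lambda$. It sends $a^*_{\alpha_i,-1}$ to $1$ and $w(f_i)$ to $\mathbf k(e_i,f_i)$. Hence $c_i\in\Lambda$.

The nonzero Chevalley constants $N_{\alpha\beta}$ are units in $\Lambda$, so the $e_i$ and $f_i$ generate $\mathfrak g_\Lambda$. Thus $w(y)\in M_\Lambda$ for all $y\in\mathfrak g_\Lambda$. It follows that $\widehat{\mathfrak g}_\Lambda$ acts on $M_\Lambda$ and that $w$ is defined over $\Lambda$. Let $\iota$ be the inclusion of the polynomials in the $b_{i,-n}$.

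*Step 3: the filtration.* Give the variables $a,b$ degree one and the variables $a^*$ degree zero. Then $\operatorname{gr}M_\Lambda=\Lambda[JX_0]$, where
$$X_0=\operatorname{Spec}\Lambda[a^*_{\alpha,0},a_{\alpha,-1},b_{i,-1}].$$
Each $w(y)$ has conformal weight one, so it lies in $F_1$ and its symbol is a function on $X_0$. These symbols define a map $\mu_0:X_0\to\mathfrak g^*=\mathfrak g$.

Annihilation operators do not raise the degree. So the modes of $w(y)$ raise it by at most one, and only the terms consisting entirely of creation operators contribute in degree one. This proves (2), and the formula for $\operatorname{gr}w$, with $\mu_0$ in place of $\mu$.

*Step 4: the group action.* The vector fields of the $e_\alpha$, for $\alpha>0$, form a frame on $N$. Together with the formula for $w(h_i)$, this shows that the coordinates $a^*_{\alpha,0}$ and the symbols of $w(\mathfrak b)$ give an isomorphism $X_0\cong N\times\mathfrak b^*$.

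By the formulas for $w(e_i)$ and $w(h_i)$, the algebra $J\mathfrak b$ acts on $F_0M_\Lambda=\Lambda[JN]$ by its natural vector fields. We obtain a filtered map
$$U(\widehat{\mathfrak b})\otimes_{U(J\mathfrak b\oplus\Lambda K)}\Lambda[JN]\longrightarrow M_\Lambda,$$
where $\widehat{\mathfrak b}=\mathfrak b((t))\oplus\Lambda K$ and $K$ acts by $\mathbf k$. Its associated graded map is the isomorphism $\Lambda[J(N\times\mathfrak b^*)]\to\Lambda[JX_0]$. So it is a filtered isomorphism.

The source is a representation of the group scheme $JB$, by (2.5) and the action on $JN$. Transport this action to $M_\Lambda$. Its differential is the given action of $J\mathfrak b$, and on $\operatorname{gr}M_\Lambda$ it induces the natural action on $J(N\times\mathfrak b^*)$.

The maps $w$ and $\iota$ commute with $J\mathfrak b$. For $\iota$ this holds because the nonnegative modes of $\rho(e_i)$ and $\rho(h_i)$ kill its image. Over $\mathbb C$, both maps therefore commute with the connected group $JB$. The modules and $\Lambda[JB]$ are free over $\Lambda\subset\mathbb C$, so equivariance holds over $\Lambda$.

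*Step 5: identification of $X_0$.* By Step 4, $\mu_0$ is $B$-equivariant and the functions $b_{i,-1}$ on $X_0$ are $B$-invariant. Consider the fibre $\mathfrak b^*$ of $X_0$ over $1\in N$. The functions $\mu_0^*(\mathfrak n_-)$ vanish on it, since no negative root is an $H$-weight of $\operatorname{Sym}\mathfrak b$. Hence $\mu_0$ identifies this fibre with $\mathfrak n_-^\perp=\mathfrak b_-$. On it, $b_{i,-1}=\mu_0^*(h_i)$.

By equivariance, $X_0=X$, $\mu_0=\mu$ and $\operatorname{gr}\iota=\operatorname{pr}^*$. ∎

We record three consequences. First, $\mu$ is étale along $\mathfrak h_{\rm rs}\subset X$, so $\mu^*:S\to\Bbbk[JX]$ is injective. Thus
$$w^{-1}(F_eM)=F_eV. \tag{4.2}$$

Second, a $JN$-invariant function on $JX$ is a function on $J\mathfrak b_-$. If it is also $H$-invariant, it factors through $J\mathfrak h$. Thus
$$\Bbbk[JX]^{JB}=\operatorname{pr}^*\Bbbk[J\mathfrak h],\qquad\mu^*a=\operatorname{pr}^*(a|_{J\mathfrak h})\quad(a\in A). \tag{4.3}$$

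Third, $JH$ acts trivially on the subscheme $J\mathfrak h\subset JX$, on which $\mu$ and $\operatorname{pr}$ are the identity. So for $u\in F_eM$, $g\in JH$ and $y\in J\mathfrak h$,
$$\sigma_e(gu-u)|_{J\mathfrak h}=0,\qquad\sigma_e(yu)|_{J\mathfrak h}=0. \tag{4.4}$$

**Lemma 4.2.** *Let $v\in V$ and $e\ge0$. Suppose that*
$$w(v)\equiv\iota(\eta+\psi)\pmod{F_{e-1}M},$$
*where $\eta\in\pi^{JH}$ and $\psi\in\pi$ is homogeneous of degree $e$, possibly zero. Then $gv-v\in F_{e-1}V$ for all $g\in JG$, and*
$$\sigma_{e-1}(gv-v)(x)=\kappa\,d\psi_x(\ell(g))\qquad(g\in JH,\ x\in J\mathfrak h).$$
*This applies, with $\eta=0$ and $\psi=a|_{J\mathfrak h}$, whenever $v\in F_eV$ and $a=\sigma_e(v)$ lies in $A$.*

*Proof.* Write $w(v)=\iota(\eta+\psi)+u$. For $g\in JB$,
$$w(gv-v)=\iota(g\psi-\psi)+(gu-u)\in F_{e-1}M.$$
By (4.2), the class of $v$ in $V/F_{e-1}V$ is $JB$-fixed. It is then $JG$-fixed by Lemma 2.1.

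For $g\in JH$, the component of degree $e-1$ in $g\psi-\psi$ is $x\mapsto\kappa\,d\psi_x(\ell(g))$. The formula follows from (4.4), and the last sentence from (4.3). ∎

## 5. Cocycles

A *cocycle* is a regular function $\gamma$ on $JG\times J\mathfrak g$ satisfying
$$\gamma(g_1g_2,x)=\gamma(g_1,g_2x)+\gamma(g_2,x).$$
If $v\in V$ satisfies $gv-v\in F_eV$ for all $g$, then
$$\gamma_{v,e}(g,x)=\sigma_e(gv-v)(gx)$$
is a cocycle. By (2.2) and the invariance of $P$, so is each coordinate of
$$\tau(g,x)=dP_x(\ell(g))\in\mathcal O^r.$$

The cocycle identity implies
$$\gamma(g_1gg_1^{-1},g_1x)=\gamma(g,x)\qquad\text{whenever } gx=x. \tag{5.1}$$

Since $J_mI\to J_m\Sigma$ is smooth, the pairs $(g,s)$ with $s(0)$ regular semisimple are dense in $J_mI$. By (L3), each such pair is conjugate to a point of $J_mH\times J_m\mathfrak h_{\rm rs}$.

**Lemma 5.1.** *If a cocycle $\gamma$ vanishes on $JH\times J\mathfrak h$, then $\gamma(g,x)=\phi(x)-\phi(gx)$ for some $\phi\in S$.*

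*Proof.* Choose $m$ so that $\gamma$ is defined on $J_mG\times J_m\mathfrak g$. By (5.1) and density, $\gamma$ vanishes on the smooth scheme $J_mI$.

The fibre product of the smooth cover $J_mG\times J_m\Sigma\to J_m\mathfrak g_{\rm reg}$ with itself is $J_mG\times J_mI$. For $(g_1,s)\in J_mI$ we have $\gamma(gg_1,s)=\gamma(g,s)$. By faithfully flat descent, the formula $\phi(gs)=-\gamma(g,s)$ defines a regular function on $J_m\mathfrak g_{\rm reg}$.

This function extends to $J_m\mathfrak g$, since the complement has codimension at least two. The cocycle identity gives the required formula. ∎

To control poles along the discriminant we need a rank one computation.

**Lemma 5.2.** *For every root $\alpha$ there is $s\in J_m\Sigma$ with $P(s)\in D_\alpha$ such that the vectors $\tau(g,s)$, for $(g,s)\in J_mI$, span $(\mathcal O/t^m)^r$ over $\Bbbk$.*

*Proof.* Let $L\supset H$ be the Levi subgroup with roots $\pm\alpha$. Its derived group is $SL_2$. By the classification in semisimple rank one [Mi, Chapter 20], $L$ is $H_1\times GL_2$ or $H_1\times SL_2$, with $H_1$ a torus. In the second case $p\ne2$, because $\alpha$ is nonzero on $\mathfrak h$. Using matrix units, with $E_{12}\in\mathfrak g_\alpha$, put
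$$x_0=E_{21}+tE_{12},\qquad x=z_\alpha+x_0 .$$
The element $z_\alpha$ is fixed by $L$, and $P(x(0))=P(z_\alpha)$.

Let $\mathfrak m=\bigoplus_{\beta\ne\pm\alpha}\mathfrak g_\beta$. On $\mathfrak m$, the operator $\operatorname{ad}z_\alpha$ is invertible and commutes with the nilpotent operator $\operatorname{ad}E_{21}$. So $\operatorname{ad}x$ is invertible on $J\mathfrak m$. Bracketing $x$ with $E_{12}$ and $\varpi_\alpha$ now shows that
$$[x,J\mathfrak g]\supset J\mathfrak m+\mathcal O(E_{11}-E_{22})+\mathcal O(E_{21}-tE_{12}). \tag{5.2}$$
Setting $t=0$, we see that $[x(0),\mathfrak g]$ has codimension at most $r$, so $x(0)$ is regular. Hence $dP_x:J\mathfrak g\to\mathcal O^r$ is onto. It kills $[x,J\mathfrak g]$.

In the $GL_2$ case, $g_c=1-cx_0$ fixes $x$ for every $c\in\Bbbk$. Since $x_0^2=t$,
$$\ell(g_c)=-\frac{c(1+cx_0)E_{12}}{1-c^2t}=-\sum_{n\ge0}\big(c^{2n+1}E_{12}+c^{2n+2}E_{22}\big)t^n .$$
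As $c$ varies, these elements span $\mathcal OE_{12}+\mathcal OE_{22}$ modulo $t^m$. In the $SL_2$ case use $(1-c^2t)^{-1/2}g_c$ instead, which replaces $E_{22}$ by its traceless part. The group $JH_1$ also fixes $x$, and by (2.4) its logarithmic derivatives span $J_m\operatorname{Lie}H_1$.

Together with the right side of (5.2), these logarithmic derivatives span $J_m\mathfrak g$. So the $\tau(g,x)$ with $gx=x$ span $(\mathcal O/t^m)^r$. Finally, conjugate $x$ into $J_m\Sigma$ and apply (5.1) to $\tau$. ∎

**Lemma 5.3.** *Let $\gamma$ be a cocycle and $\psi\in\Bbbk[J\mathfrak h]$. Suppose that $\gamma(g,x)=d\psi_x(\ell(g))$ on $JH\times J\mathfrak h$. Then*
$$\psi=a|_{J\mathfrak h}+\chi^p$$
*for some $a\in A$ and $\chi\in\Bbbk[J\mathfrak h]$.*

*Proof.* Choose $m$ so that $\gamma$ and $\psi$ are defined modulo $t^m$.

*Descent.* Apply (5.1) with $g_1$ in the normaliser of $H$. Since the $\ell(g)$ span $J_m\mathfrak h$, the form $d\psi$ is $W$-invariant. So it is the pullback of a regular one-form $\omega$ on $J_m\mathfrak c_{\rm rs}$. By (5.1) for $\gamma$ and for $\tau$,
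$$\gamma(g,s)=\omega_{P(s)}(\tau(g,s)) \tag{5.3}$$
on the regular semisimple part of $J_mI$.

*Regularity.* Fix $\alpha$ and take $s$ as in Lemma 5.2. Choose $g_1,\dots,g_{rm}$ fixing $s$ such that the $\tau(g_j,s)$ form a basis. Let $Y$ be the $rm$-fold fibre power of $J_mI$ over $J_m\Sigma\cong J_m\mathfrak c$.

On a dense open subset of $Y$, (5.3) gives $rm$ linear equations for the $rm$ coefficients of $\omega$. The matrix and the right side of this system are regular on $Y$, and the matrix is invertible at the point $(g_1,\dots,g_{rm},s)$. So the pullbacks of the coefficients of $\omega$ are regular at that point.

The map $Y\to J_m\mathfrak c$ is smooth, hence faithfully flat on local rings. Therefore $\omega$ is regular at $P(s)\in D_\alpha$. Thus no $D_\alpha$ is a polar divisor, and $\omega$ is regular on all of $J_m\mathfrak c$.

*Exactness.* By Cartier's theorem [Ka, Theorem 7.2], a closed one-form on an affine space is exact if and only if the Cartier operator on forms kills it. Pullback along the generically étale map $J_m\mathfrak h\to J_m\mathfrak c$ is injective on forms, and commutes with $d$ and with that operator.

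The pullback of $\omega$ is exact, so $\omega=da$ for some $a\in\Bbbk[J_m\mathfrak c]\subset A$. Then $\psi-a|_{J\mathfrak h}$ has zero differential, so it is a $p$-th power. ∎

## 6. The Harish-Chandra centre

**Theorem 6.1.** *If $\kappa=0$, then $\operatorname{gr}Z_{HC}=A$. If $\kappa\ne0$, then $\operatorname{gr}Z_{HC}=A^p$.*

*Proof.* The symbol $a$ of an invariant lies in $A$. If $\kappa\ne0$, then Lemma 4.2 and (2.4) give $d(a|_{J\mathfrak h})=0$. So $a\in A^p$ by Proposition 3.2(a).

Conversely, let $f\in A$ be homogeneous of degree $d$, with $f\in A^p$ if $\kappa\ne0$. We prove the following by descending induction on $e=d-1,\dots,-1$.

> $(*_e)$ There are $v\in F_dV$ and $\eta\in\pi^{JH}$ such that $\sigma_d(v)=f$ and $u:=w(v)-\iota(\eta)$ lies in $F_eM$.

For $e=d-1$, take any lift $v$ of $f$ and any invariant $\eta$ with symbol $f|_{J\mathfrak h}$. Such an $\eta$ exists trivially if $\kappa=0$, and by (4.1) otherwise. Then (4.3) gives $(*_{d-1})$.

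Assume $(*_e)$ with $e\ge0$. Apply Lemma 4.2 with $e+1$ in place of $e$ and with $\psi=0$. It shows that $gv-v\in F_eV$ for all $g\in JG$, and that $\gamma_{v,e}$ vanishes on $JH\times J\mathfrak h$.

By Lemma 5.1, $\sigma_e(gv-v)=g\phi-\phi$ for some $\phi\in S$, which we may take homogeneous of degree $e$. Subtract from $v$ a lift of $\phi$ in $F_eV$. This preserves $(*_e)$, and now
$$gv-v\in F_{e-1}V\qquad(g\in JG).$$

For $g\in JB$ we get $gu-u=w(gv-v)\in F_{e-1}M$. By (4.3), $\sigma_e(u)=\operatorname{pr}^*\psi$ for some $\psi$ homogeneous of degree $e$. Thus
$$w(v)\equiv\iota(\eta+\psi)\pmod{F_{e-1}M}.$$
If $\kappa=0$, then $\eta+\psi$ is invariant, and $(*_{e-1})$ follows.

Suppose that $\kappa\ne0$. By Lemma 4.2, the cocycle $\kappa^{-1}\gamma_{v,e-1}$ satisfies the hypothesis of Lemma 5.3. So $\psi=a|_{J\mathfrak h}+\chi^p$, where we may take $a\in A$ and $\chi^p$ homogeneous of degree $e$. Lift $a$ to $\tilde a\in F_eV$. By (4.1), lift $\chi^p$ to an invariant $\eta_1\in F_e\pi$. By (4.3), the pair $(v-\tilde a,\ \eta+\eta_1)$ satisfies $(*_{e-1})$.

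Finally, $(*_{-1})$ says that $w(v)=\iota(\eta)$. Lemma 4.2 with $e=0$ then shows that $v$ is $JG$-invariant. ∎

## 7. The whole centre

### 7.1. The upper bound

**Proposition 7.1.** *If $\kappa\ne0$, then $\operatorname{gr}Z\subset S^p[Q_{i,n}]$.*

*Proof.* The space $\operatorname{gr}Z\subset S^{J\mathfrak g}$ is $JG$-stable. By Proposition 3.2(c), it suffices to check (3.1).

Let $z\in Z\cap F_eV$ and $f=\sigma_e(z)$. By Proposition 3.2(b), we can write $f=\sum_j\phi_j^pa_j$, with $\phi_j\in S$ and $a_j\in A$ homogeneous and each term of degree $e$. Put $\psi_j=a_j|_{J\mathfrak h}$. By Proposition 4.1 and (4.3),
$$w(z)=\sum_j\xi(\phi_j)\,\iota(\psi_j)+u,\qquad u\in F_{e-1}M .$$

Apply $y\in J\mathfrak h$. It kills $w(z)$ and commutes with each $\xi(\phi_j)$, so
$$0=\sum_j\xi(\phi_j)\,\iota(y\psi_j)+yu,\qquad\text{where }(y\psi_j)(x)=\kappa\,(d\psi_j)_x(y').$$
Every term lies in $F_{e-1}M$. Take $\sigma_{e-1}$ and evaluate at $x\in J\mathfrak h$. The term $yu$ contributes zero by (4.4). We obtain
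$$0=\kappa\sum_j\phi_j(x)^p\,(da_j)_x(y')=\kappa\,df_x(y').\qquad∎$$

### 7.2. Central elements with symbols $Q_{i,n}$

Let $\kappa\ne0$. By Theorem 6.1, choose $\Theta_{i,n}\in Z_{HC}$ with symbol $P_{i,n}^p$. The element $\xi(P_{i,n})\mathbf 1\in Z_p$ has the same symbol. We compute the leading term of their difference.

**Proposition 7.2.** *Let $e_0=p(d_i-1)+1$. The central element $z=\xi(P_{i,n})\mathbf 1-\Theta_{i,n}$ lies in $F_{e_0}V$, and*
$$\sigma_{e_0}(z)=(\kappa^{p-1}-1)\,Q_{i,n}.$$

*Proof.* By Lemma 2.2, $gz-z=\xi(g*P_{i,n}-P_{i,n})\mathbf 1$. Since $P_{i,n}$ is invariant under the adjoint action, $g*P_{i,n}-P_{i,n}$ has degree at most $d_i-1$. Hence
$$gz-z\in F_{e_0-1}V\qquad(g\in JG). \tag{7.1}$$
For $g\in JH$ and $x\in J\mathfrak h$, formulas (2.3) and (2.4) give
$$\sigma_{e_0-1}(gz-z)(x)=\big(\nu\,(dP_{i,n})_x(\ell(g))\big)^p=(\kappa^p-\kappa)\,(dQ_{i,n})_x(\ell(g)). \tag{7.2}$$

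We know that $z\in F_{pd_i-1}V$. Suppose that $z\in F_eV$ with $e_0\le e<pd_i$, and note that $p\nmid e$. By (7.1), $a=\sigma_e(z)$ is $JG$-invariant, so it lies in $A$. Lemma 4.2 gives
$$\sigma_{e-1}(gz-z)(x)=\kappa\,da_x(\ell(g))\qquad(g\in JH,\ x\in J\mathfrak h). \tag{7.3}$$

If $e>e_0$, the left side vanishes by (7.1). Then $a\in A^p$ by (2.4) and Proposition 3.2(a). Since $p\nmid e$, this forces $a=0$. Descending on $e$, we find that $z\in F_{e_0}V$.

For $e=e_0$, compare (7.2) with (7.3). The same argument shows that $a-(\kappa^{p-1}-1)Q_{i,n}$ lies in $A^p$. It is homogeneous of degree $e_0\equiv1\pmod p$, so it is zero. ∎

### 7.3. Proof of Theorem 1.1

**(a)** Let $\kappa=0$. Theorem 6.1 gives $\operatorname{gr}Z_{HC}=A$. Hence
$$S^p[P_{i,n}]\subset\operatorname{gr}Z\subset S^{J\mathfrak g},$$
and Proposition 3.2(b) gives equality.

**(b)** The claim about $Z_{HC}$ is Theorem 6.1. If $\kappa\notin\mathbb F_p$, then $\kappa^{p-1}\ne1$. By Proposition 7.2, the central element
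$$C_{i,n}=\frac{\xi(P_{i,n})\mathbf 1-\Theta_{i,n}}{\kappa^{p-1}-1} \tag{7.4}$$
has symbol $Q_{i,n}$. Together with Proposition 7.1, this proves $\operatorname{gr}Z=S^p[Q_{i,n}]$ for these levels.

To reach $\kappa\in\mathbb F_p^\times$, identify every $V^k(\mathfrak g)$ with $U(t^{-1}\mathfrak g[t^{-1}])$. The subspace of conformal weight $j$ is finite-dimensional. Its central part $Z(j)$ is the common kernel of the operators $yt^n$, where $0\le n\le j$ and $y$ runs over a basis of $\mathfrak g$.

The matrix entries of these operators are polynomials in $k$. So at every level, $\dim Z(j)$ is at least its generic value. By the previous case, this generic value is the dimension of the weight $j$ part of $S^p[Q_{i,n}]$. Therefore the inclusion in Proposition 7.1 is an equality for every $\kappa\ne0$.

**(c)** By (a), (b) and Proposition 3.2, $\operatorname{gr}Z$ is free over $\operatorname{gr}Z_p=S^p$ on the stated restricted monomials. Induction on the filtration degree shows that their lifts span $Z$ over $Z_p$. Taking leading terms in a relation shows that the lifts are independent. In the same way, $Z_{HC}$ is the polynomial algebra on any invariant lifts of the $P_{i,n}$ (if $\kappa=0$) or of the $P_{i,n}^p$ (if $\kappa\ne0$).

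Now let $\epsilon$ be a nilpotent parameter of arbitrary order. The operator $\sum_j\epsilon^jT^{(j)}$ is induced by the substitution $t\mapsto t-\epsilon$. This substitution normalises $J\mathfrak g$ and the group scheme $JG$. So each $T^{(j)}$ preserves $Z$ and $Z_{HC}$.

The induced operators on $S$ satisfy $\sum_j\epsilon^j(T^{(j)}f)(x)=f(x(t+\epsilon))$. Hence
$$T^{(n)}P_{i,0}=P_{i,n},\qquad T^{(pn)}(P_{i,0}^p)=P_{i,n}^p,\qquad T^{(pn)}Q_{i,0}=\binom{pn+p-1}{p-1}Q_{i,n}=Q_{i,n},$$
where the last equality is Lucas's theorem. So all the lifts can be chosen as translates of the $r$ lifts with $n=0$. In particular, at the critical level $Z_{HC}$ is a free commutative differential algebra on $r$ generators.

**(d)** Suppose that $\kappa\notin\mathbb F_p^\times$. We claim that $Z$ has a $Z_p$-basis $\mathcal B$ contained in $Z_{HC}$.

For $\kappa=0$ this follows from (a) and (c). For $\kappa\notin\mathbb F_p$, take the restricted monomials in the $\Theta_{i,n}$. By (7.4), they are obtained from the restricted monomials in the $C_{i,n}$ by a triangular transformation over $Z_p$ with nonzero scalar diagonal entries. So they form a basis.

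By Lemma 2.2, $Z_p$ is $JG$-stable. Taking invariants in $Z=\bigoplus_{b\in\mathcal B}Z_p\,b$ gives
$$Z_{HC}=\bigoplus_{b\in\mathcal B}(Z_p\cap Z_{HC})\,b .$$
Tensoring with $Z_p$ over $Z_p\cap Z_{HC}$ proves Veldkamp's theorem.

Finally, let $\kappa\in\mathbb F_p^\times$. Then $\nu=0$, so Lemma 2.2 gives $\xi(A)\mathbf 1\subset Z_{HC}$. Both sides have associated graded algebra $A^p$. Hence $Z_{HC}=\xi(A)\mathbf 1\subset Z_p$. By (c), $Z$ is free of infinite rank over $Z_p=Z_pZ_{HC}$, so Veldkamp's theorem fails. ∎
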